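\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A short proof of the signature quiver criterion for congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed planar curves with the same Euclidean signature need not be congruent, even if their vertices are isolated. Geiger and Kogan (J. Math. Imaging Vis. 63, 2021) proved that two such curves are congruent if they induce the same cyclic path on the signature quiver, and that the converse holds for simple curves. We derive their theorem from one local fact: two curvature functions cannot part company at a simple point of the signature. A sign comparison takes the place of the topological study of the edges in the original proof. The same fact settles the case of simple signatures and lets us extend the criterion to signatures with infinitely many self-intersections.
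\end{abstract}

\section{Introduction}

To recognize a planar shape, one needs a test for congruence that does not depend on the position of its boundary or on the choice of a starting point. For this purpose Calabi, Olver, Shakiban, Tannenbaum, and Haker \cite{COSTH} proposed the \emph{signature}, the set traced by the curvature $\kappa$ and its arc-length derivative $\kappa'$. The signature determines an arc on which $\kappa'\ne0$. A closed curve, however, always has \emph{vertices}, where $\kappa'=0$, and Hoff and Olver \cite{HO} therefore compare closed curves arc by arc.

Musso and Nicolodi \cite{MN} obtained non-congruent curves with a common signature by inserting pieces of constant curvature. Hickman \cite{Hi} asserted that there is no such ambiguity among \emph{non-degenerate} curves, those with isolated vertices. Geiger and Kogan \cite{GK} disproved this and found the missing information. When the signature has finitely many self-intersections, they cut it into the edges of a directed graph, the \emph{signature quiver}, and a closed non-degenerate curve is determined by the path it induces on this graph \cite[Theorem 30]{GK}.\footnote{Statement numbers in \cite{GK} refer to the arXiv version.} Kokot and Klein \cite{KK} later studied stability and other uniqueness criteria. We know of no proof of the quiver criterion besides the original one.

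That proof has three stages. First, local injectivity of the signature map, the classification of one-dimensional manifolds, and an analysis of boundary limits show that each edge is a homeomorphic image of a parameter interval \cite[Lemma 22]{GK}. Next, the transition map between two such homeomorphisms is shown to be differentiable, which yields congruent pieces of the two curves \cite[Proposition 17]{GK}. Finally, these congruences are turned back into shifts of the curvature, and the shifts are matched inductively. Simple signatures get a separate proof \cite[Proposition 18]{GK}.

Our proof needs neither the injectivity of the signature map, local or otherwise, nor the topological type of an edge. At a point $(u_0,v_0)$ of the signature, the function $(u-u_0)v$ is negative on incoming arcs and positive on outgoing arcs, whether or not the point comes from a vertex. A simple point has only two sides, so any two short outgoing arcs are nested, and the chain rule shows that they carry the same curvature function. Between self-intersections, the signature map therefore behaves like the solution of a differential equation with uniqueness, and the theorem follows.

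Several ingredients are known. The sign rule is a local form of the standard fact that a phase portrait runs rightward above the axis and leftward below it \cite[Remark 10]{GK}. The chain rule step is separation of variables, versions of which appear in \cite{Hi,GK,KK}. The step from local to global uniqueness is the textbook argument for maximal integral curves. What is new is the use of the sign rule to get uniqueness at a single simple point, so that this textbook argument applies.

Section~\ref{sec-prelim} fixes the terminology. Section~\ref{sec-local} proves the local uniqueness statement, and Section~\ref{sec-quiver} deduces the criterion (Theorem~\ref{thm-main}). Section~\ref{sec-more}, which is not part of the proof, gives convex examples and treats signatures with infinitely many self-intersections, a case left open in \cite{GK}.

\section{Signatures of closed planar curves}\label{sec-prelim}

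We use the terminology of \cite{GK}. A \emph{closed curve} $\Gamma$ is the image of a regular periodic $C^3$ map $\gamma\colon\R\to\R^2$, with the orientation that $\gamma$ induces. We always reparameterize by arc length, and we write $L$ for the length traced in one minimal period of the given map. The signed curvature $\kappa\colon\R\to\R$ is then an $L$-periodic $C^1$ function. Two curves are \emph{congruent} if an element of $SE(2)$, the group of rotations and translations, carries one onto the other with its orientation.

A point of a set $X\subset\R^2$ is \emph{simple} if it has an open neighborhood in $X$ homeomorphic to an open or half-open interval. The remaining points are the \emph{self-intersections} of $X$. They form a closed subset of $X$, and $X$ is \emph{simple} if there are none. We recall the fundamental theorem of plane curves.

\begin{proposition}\label{prop-classical}
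If the curvatures of $\Gamma_1$ and $\Gamma_2$ satisfy $\kappa_2(s)=\kappa_1(s+c)$ for a constant $c$, then the curves are congruent. For simple curves the converse holds.
\end{proposition}

\begin{proof}
In complex notation $\gamma''=\ii\kappa\gamma'$, so $\gamma'(s)=\gamma'(0)\exp\bigl(\ii\int_0^s\kappa\bigr)$. Thus $\kappa$ determines $\gamma$ up to a rotation and a translation. Conversely, the arc-length parameterization of a simple oriented curve is fixed by its starting point. So $\Gamma_2=g\Gamma_1$ gives $\gamma_2(s)=g\gamma_1(s+c)$ for some $c$, and $g\in SE(2)$ preserves curvature.
\end{proof}

\begin{definition}[Signature]
The \emph{signature map} of $\gamma$ is $\sigma=(\kappa,\kappa')\colon\R\to\R^2$, and its image is the \emph{signature} of $\Gamma$. A \emph{vertex} is a point $\gamma(s)$ with $\kappa'(s)=0$. The curve is \emph{non-degenerate} if its vertices are isolated.
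\end{definition}

Since $\gamma$ is an immersion, non-degeneracy implies that the zeros of $\kappa'$ are isolated in $\R$. Between consecutive zeros $\kappa$ is strictly monotone, so $\sigma$ takes each value only finitely often in a period.

From now on, $\Gamma_1$ and $\Gamma_2$ are closed non-degenerate curves, possibly equal, whose signature maps $\sigma_1$ and $\sigma_2$ have the same image $S$. We write $Q$ for the set of self-intersections of $S$.

\section{Uniqueness at simple points of the signature}\label{sec-local}

The following proposition is the main step.

\begin{proposition}[No branching]\label{prop-local}
Suppose that $\sigma_1(a_1)=\sigma_2(a_2)=p\notin Q$. Then $\sigma_1(a_1+s)=\sigma_2(a_2+s)$ for all $s$ near $0$. Moreover, $\sigma_1$ maps every neighborhood of $a_1$ onto a neighborhood of $p$ in $S$.
\end{proposition}

\begin{proof}
Shift the parameters so that $a_1=a_2=0$, and identify a neighborhood of $p$ in $S$ with a real interval. Take any $\eps>0$ so small that, for $i=1,2$, the set $\sigma_i([-\eps,\eps])$ lies in this neighborhood and $\kappa_i'(s)\ne0$ for $0<|s|\le\eps$.

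Let $u_0=\kappa_1(0)=\kappa_2(0)$ and $F(u,v)=(u-u_0)v$. By the mean value theorem, $F(\sigma_i(s))=s\,\kappa_i'(\xi)\,\kappa_i'(s)$ for some $\xi$ between $0$ and $s$. Since $\kappa_i'$ keeps its sign on each side of $0$,
\[
\sign F(\sigma_i(s))=\sign s\qquad\text{for }|s|\le\eps .
\]
So each outgoing arc $A_i=\sigma_i([0,\eps])$ meets each incoming arc $B_j=\sigma_j([-\eps,0])$ only at $p$. These four sets are connected and none is a single point, so they are intervals of positive length. Hence $A_1$ and $A_2$ extend from $p$ to one side, and $B_1$ and $B_2$ to the other. In particular, $A_1\cup B_1$ is a neighborhood of $p$, the arcs $A_1,A_2$ are nested, and so are $B_1,B_2$.

Say $A_2\subset A_1$, and let $\tau$ be the inverse of the strictly monotone function $\kappa_1|_{[0,\eps]}$. For $0<s<\eps$ we have $\sigma_2(s)=\sigma_1(t)$ for some $t\in(0,\eps]$. The first coordinates give $t=\tau(\kappa_2(s))$, and the second coordinates then give
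\begin{equation}\label{eq-chain}
(\tau\circ\kappa_2)'(s)=\frac{\kappa_2'(s)}{\kappa_1'(t)}=1 .
\end{equation}
As $\tau\circ\kappa_2$ is continuous on $[0,\eps]$ and vanishes at $0$, it is the identity. Thus $\kappa_1=\kappa_2$ on $[0,\eps]$. The same argument for $B_1,B_2$ gives $\kappa_1=\kappa_2$ on $[-\eps,0]$.
\end{proof}

This already gives \cite[Proposition 18]{GK}, without the assumption that the curves are simple.

\begin{corollary}[Simple signatures]
If $S$ is simple, then $\Gamma_1$ and $\Gamma_2$ are congruent.
\end{corollary}

\begin{proof}
After a shift, $\sigma_1(0)=\sigma_2(0)$. The set where $\sigma_1=\sigma_2$ is closed, and it is open by Proposition~\ref{prop-local}. So it is all of $\R$, and Proposition~\ref{prop-classical} applies.
\end{proof}

\section{Paths on the signature quiver}\label{sec-quiver}

We now allow self-intersections. An \emph{edge} is a connected component of $S\setminus Q$. A \emph{passage} is the restriction of $\sigma_1$ or $\sigma_2$ to a maximal open interval on which that map avoids $Q$.

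\begin{lemma}\label{lem-passage}
The images of the passages are exactly the edges. Two passages through the same edge differ only by a shift of the parameter.
\end{lemma}

\begin{proof}
Let $\alpha\colon I\to S$ and $\beta\colon J\to S$ be passages whose images meet, shifted so that $\alpha(0)=\beta(0)$. The set where $\alpha=\beta$ is closed in $I\cap J$, and it is open by Proposition~\ref{prop-local}, so it is all of $I\cap J$. If an endpoint $c$ of $I$ belonged to $J$, we would get $\beta(c)=\lim_{s\to c}\alpha(s)\in Q$, which is impossible. The same holds with $I$ and $J$ exchanged. Hence $I=J$ and $\alpha=\beta$.

The images of the passages are therefore pairwise equal or disjoint. They are connected, they are open in $S$ by Proposition~\ref{prop-local}, and they cover $S\setminus Q$. So they are its components.
\end{proof}

Suppose that $Q$ is finite and non-empty. By periodicity every passage has a bounded domain. By the lemma, each edge $e$ thus comes with a single map
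\[
\sigma_e\colon(0,\ell_e)\to e
\]
of which every passage through $e$, for either curve, is a shift. The next definition is that of \cite[Section 5]{GK}.

\begin{definition}[Quiver and induced path]
The \emph{signature quiver} $\Delta_S$ is the directed graph on the set $Q$ in which each edge $e$ leads from $\sigma_e(0^+)$ to $\sigma_e(\ell_e^-)$. Let $c_0<c_1<\dots<c_k=c_0+L_i$ be consecutive points of $\sigma_i^{-1}(Q)$. The \emph{path induced by $\gamma_i$} is the word $e_1\cdots e_k$, where $e_r=\sigma_i\bigl((c_{r-1},c_r)\bigr)$. Changing $c_0$ permutes the word cyclically, and paths related in this way are \emph{equivalent}.
\end{definition}

\begin{theorem}[Quiver criterion, {\cite[Theorem 30]{GK}}]\label{thm-main}
Let $\Gamma_1$ and $\Gamma_2$ be closed non-degenerate curves with a common signature $S$ whose set of self-intersections is finite and non-empty. If some parameterizations of the two curves induce equivalent paths on $\Delta_S$, then the curves are congruent. For simple curves the converse holds.
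\end{theorem}

\begin{proof}
Shift the parameters so that both paths start at $c_0=0$ and read $e_1\cdots e_k$. Then each $\sigma_i$ is obtained by running through $\sigma_{e_1},\dots,\sigma_{e_k}$ in turn and repeating periodically, the values at the junctions being fixed by continuity. Hence $\sigma_1=\sigma_2$, and the curves are congruent by Proposition~\ref{prop-classical}.

Conversely, congruent simple curves have the same length, and their signature maps differ by a shift by Proposition~\ref{prop-classical}. So their arc-length parameterizations induce equivalent paths.
\end{proof}

\begin{remark}
The description of the edges in \cite[Lemma 22]{GK} is now a by-product. If $\sigma_e(a)=\sigma_e(b)$, the proof of Lemma~\ref{lem-passage} shows that the shift by $b-a$ preserves $(0,\ell_e)$, so $a=b$. Thus $\sigma_e$ is injective. It is also open, by Proposition~\ref{prop-local}, and is therefore a homeomorphism onto $e$.
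\end{remark}

\section{Examples and an extension}\label{sec-more}

\subsection{Non-congruent convex curves with one signature}

The path cannot be dropped from Theorem~\ref{thm-main}. To show this, we use the four words and the bump function idea of \cite[Section 4]{GK}, but we keep the curvature positive so that simplicity can be checked without a plot.

Let $b(s)=\exp\bigl(-\frac1s-\frac1{1-s}\bigr)$ on $(0,1)$, with $b(0)=b(1)=0$. Let $w=w_0\cdots w_{23}$ be one of
\[
(1234)^6,\qquad(1324)^6,\qquad(12341324)^3,\qquad(123413241234)^2,
\]
where exponents denote repetition, and extend $w$ periodically. For $n\in\mathbb Z$ and $0\le s\le1$ put
\[
\kappa(n+s)=\lambda\bigl(1+w_nb(s)\bigr),\qquad \lambda=\frac{2\pi}{24+60\int_0^1b}.
\]
Then $\kappa$ is smooth and positive, its critical set is $\frac12\mathbb Z$, and $\int_0^{24}\kappa=2\pi$. Set $\theta(s)=\int_0^s\kappa$ and $\gamma(s)=\int_0^s\exp(\ii\theta)$.

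Each word is an $m$-th power with $m\ge2$, so $\theta(s+24/m)=\theta(s)+2\pi/m$. Since the $m$-th roots of unity sum to zero, $\gamma$ is $24$-periodic. A double point would split the curve into two loops, on one of which $\theta$ increases by at most $\pi$. In the interior of that loop the velocity has a positive component in the middle direction, so the loop cannot close. Thus the curve is simple.

In all four cases the signature consists of the loops $\lambda(1+jb,\,jb')$, $j=1,\dots,4$. The ratio $b'/b=s^{-2}-(1-s)^{-2}$ is strictly decreasing, so a point other than $(\lambda,0)$ determines both $s$ and $j$. The quiver is therefore a bouquet of four loops, and the induced path is $w$. Read cyclically, the four words contain the block $12$ exactly $6$, $0$, $3$, and $4$ times. By Theorem~\ref{thm-main}, these four smooth, simple, closed, non-degenerate curves of length $24$ are pairwise non-congruent.

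\subsection{Signatures with infinitely many self-intersections}

Lemma~\ref{lem-passage} does not require $Q$ to be finite. In general, order the passages of $\sigma_i$ by the position of their domains in $\R$, and label each by its edge. We call this labeled ordered set the \emph{itinerary} of $\gamma_i$. For finite non-empty $Q$ it is the induced path, repeated indefinitely in both directions.

\begin{theorem}[Arbitrary signatures]
Let $\Gamma_1$ and $\Gamma_2$ be closed non-degenerate curves with a common signature. If some bijection between their itineraries preserves order and labels, then the curves are congruent. For simple curves the converse holds.
\end{theorem}

\begin{proof}
We first show that $U_i=\sigma_i^{-1}(S\setminus Q)$ is dense in $\R$. Cutting at the zeros of $\kappa_i'$ writes $S$ as a finite union of compact graphs $G_1,\dots,G_N$ of continuous functions of the first coordinate. Let $J$ be an open interval on which $\kappa_i'\ne0$. For each $n$ in turn, either $\sigma_i(J)\subset G_n$, or we shrink $J$ so that $\sigma_i(J)$ misses $G_n$. Within the open strip $\kappa_i(J)\times\R$, each $G_n$ now either equals $\sigma_i(J)$ or is a closed set disjoint from it. So $\sigma_i(J)$ is open in $S$. Being a graph over an open interval, it consists of simple points. This proves density.

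By Lemma~\ref{lem-passage}, corresponding passages differ by shifts. These shifts form an increasing bijection $U_2\to U_1$. By density it extends to a homeomorphism $\rho$ of $\R$ with $\sigma_2=\sigma_1\circ\rho$. We finish as in \cite[Theorem 19]{GK}. Near any $s$ with $\kappa_2'(s)\ne0$, we have $\rho=\tau\circ\kappa_2$ for a local inverse $\tau$ of $\kappa_1$, so $\rho'(s)=1$ as in \eqref{eq-chain}. The remaining $s$ are isolated, so $\rho$ is a shift. Proposition~\ref{prop-classical} now gives the congruence, and it also gives the converse.
\end{proof}

\end{document}
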